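\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newtheorem{remarks}[theorem]{\rm\bf Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rho}{\mathsf P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Conformal manifolds without closed conformal circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lyusternik--Fet theorem on closed geodesics fails in conformal geometry:
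in every dimension $n\ge4$ there are closed real-analytic Riemannian manifolds with no closed conformal circle.
On spheres of even dimension $n\ge 4$ such metrics exist arbitrarily close to the round one, all of whose conformal circles are closed.
On spheres of odd dimension $n\ge5$ there are nearly round metrics with exactly one closed conformal circle.
Smooth metrics with none exist on every closed manifold of even dimension $n\ge4$ that carries a semi-free circle action with finitely many fixed points.
Dimension three behaves differently: there, every metric close to one of constant curvature has a closed conformal circle.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
Conformal circles, also called conformal geodesics, play in conformal geometry the role that geodesics play in Riemannian geometry.
Their local theory is well understood.
This paper concerns one of the first global questions about them: must a closed manifold carry a closed conformal circle?
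We begin with the background, an overview of the answers and the notation.

\subsection{Earlier work and methods}
Our basic references for conformal circles are Bailey and Eastwood \cite{BE} and, for the tractor description, Bailey, Eastwood and Gover \cite{BEG}.
Their use in general relativity was developed by Friedrich and Schmidt \cite{FS}.
In the theory of curves of \v Silhan and \v Z\'adn\'\i k \cite{SZ}, which is our starting point, they are the curves all of whose points are vertices.
Conserved quantities along them are constructed in \cite{SZ} and \cite{GST}, and the equation is integrated on several special manifolds in \cite{Tod} and \cite{DT}.
Much of the work on their long-time behaviour concerns spirals, which do occur by an example of Kami\'nski \cite{Kam}, see also \cite{CDT}.

Every closed Riemannian manifold has a closed geodesic, by the theorem of Lyusternik and Fet \cite{LF}.
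Geodesics of an Einstein metric are conformal circles, so the answer to our question is positive for conformally Einstein manifolds.
It is also positive whenever some open set is conformally flat.
In dimension three, conformal circles are the critical curves of the total torsion, as proved by Marugame \cite{Mar} and by Kruglikov, Matveev and Steneker \cite{KMS}.
Kruglikov \cite{Kru} showed that the equation is not variational in higher dimensions.
This rules out the classical proof of existence, but it does not decide the question.
To our knowledge, neither a general existence theorem nor a counterexample has been known.
Compact Lorentzian manifolds without closed geodesics were found in \cite{ABZ} by a different method, using left-invariant metrics.

Our examples have a circle of symmetries.
A closed conformal circle that is moved by the symmetries comes with a one-parameter family of copies, so the closing conditions outnumber the effective unknowns by one.
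In a variational problem, the Noether integral makes one of these conditions redundant.
For conformal circles, the natural candidate for such an integral is conserved under an additional curvature condition, see \cite[subsection~3.2]{SZ}.
We prove that, for $n\ge4$ and a generic invariant metric, no closing condition is redundant.

Several ideas are borrowed.
It is a familiar principle of equivariant dynamics that relative periodic orbits generically do not close up, see Field \cite{Field}.
Our task is to obtain this by varying only the metric, and the scheme is that of the bumpy metric theorem \cite{Abr,Ano}.
Changing the Schouten tensor along a surface by terms quadratic in the normal variables is the device used in \cite{Kam}.
In dimension three we use the usual reduction near a critical manifold, see \cite{Wei,AM}.

\subsection{Aim, structure and results}
Sections \ref{Perturb} and \ref{Generic} treat metrics invariant under a semi-free circle action in dimension $n\ge4$.
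If the fixed set has dimension at most $\frac{n-2}2$, then every closed conformal circle of a generic invariant metric is an orbit or lies in the fixed set (Theorem \ref{thm-generic}).
There is no restriction on the length, the curvature or the self-intersections of the curves.

In section \ref{Examples} we arrange that no orbit is a conformal circle.
This gives the main results, in which $n\ge4$ and closeness refers to the $C^\infty$ topology.
\begin{itemize}
\item Arbitrarily close to the round metric on $S^n$ there is a real-analytic metric with \emph{no} closed conformal circle if $n$ is even, and with \emph{exactly one} if $n$ is odd (Theorem \ref{thm-sphere}).
\item Arbitrarily close to any flat metric on the $n$-torus there is a real-analytic metric with no closed conformal circle (Theorem \ref{thm-torus}).
\item For a semi-free circle action with finitely many fixed points on a closed connected manifold $M$, an invariant metric with no closed conformal circle always exists if $n$ is even.
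If $n$ is odd, it exists precisely when $\chi(M/S^1)=0$ (Theorem \ref{thm-action}).
\end{itemize}

Section \ref{Three} shows that such examples near flat or round metrics cannot exist in dimension three.
On a closed three-manifold, every metric sufficiently close to one of constant curvature has a closed conformal circle (Theorem \ref{thm-three}).

\subsection{Notation and conventions}
Metrics are positive definite and, unless stated otherwise, smooth.
For a curve $\gamma$ parametrized by arc-length, $U$ is the unit tangent vector, $U'=\nabla_UU$ and $U''=\nabla_UU'$.
The orthogonal projection to the normal space of $\gamma$ is denoted by $\perp$.
We identify symmetric 2-tensors with endomorphisms, write $\Rho$ for the Schouten tensor and put
\begin{equation}\label{E}
E_g(\gamma):=\big(U''-\Rho(U)\big)^\perp=\big(U''-\tfrac1{n-2}\Ric(U)\big)^\perp .
\end{equation}
The curve is a \emph{conformal circle} if $E_g(\gamma)=0$.
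As a condition on unparametrized curves, this depends only on the conformal class of $g$, see \cite{BE}.
A conformal circle is \emph{closed} if it is periodic in arc-length.
In counting closed conformal circles we disregard orientation and multiple covers.

Let $\cJ$ be the manifold of 2-jets of oriented unparametrized regular curves in $M$.
A metric identifies it with the set of triples $(p,U,U')$, where $|U|=1$ and $U'\perp U$, so
\[
\dim\cJ=3n-2.
\]
Conformal circles parametrized by arc-length define a flow $\Phi^s_g$ on $\cJ$.
It is complete for closed $M$, as $|U'|$ grows at most linearly.
Reversal of orientation is an involution $\zeta\mapsto\bar\zeta$ without fixed points, which sends $(p,U,U')$ to $(p,-U,U')$ and satisfies $\Phi_g^s(\bar\zeta)=\overline{\Phi_g^{-s}(\zeta)}$.
The point $\Phi_g^s(\zeta)$ is a $C^1$ function of $(g,\zeta,s)$ when $g$ varies among metrics of class $C^4$.

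The codifferential is denoted by $\delta$, and Laplacians are nonnegative.

\section{Invariant perturbations}\label{Perturb}
In sections \ref{Perturb}--\ref{Examples}, $M$ is a closed connected manifold of dimension $n\ge4$ with a nontrivial action of $S^1\subset\CC$.
The action is \emph{semi-free}, i.e.\ free on the complement $M^*$ of the fixed set.
Its generator is $K$, and $\pi:M^*\to B:=M^*/S^1$ is the quotient map.
Here we prepare the tools for moving conformal circles by invariant changes of an invariant metric $g$.

\subsection{Adapted charts}
A conformal circle is called \emph{vertical} if it is contained in an orbit or in the fixed set.

\begin{lemma}\label{lem-dense}
Along a nonvertical conformal circle, $U$ and $K$ are linearly independent for an open dense set of times.
\end{lemma}
\begin{proof}
Otherwise some arc lies in the fixed set or in an orbit in $M^*$.
In the first case its 2-jets are fixed by $S^1$, hence so is the whole trajectory.
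In the second case the whole orbit is a conformal circle by symmetry, and it coincides with the given curve by uniqueness.
\end{proof}

An \emph{adapted chart} $(x,y,\theta)$ consists of local coordinates $(x,y)\in\R\times\R^{n-2}$ on $B$ and a fibre coordinate $\theta\in\R/2\pi\Z$ with $K=\partial_\theta$.
We fix a countable atlas of adapted charts, closed under permutations and sign changes of the coordinates on $B$, and use only charts from this atlas.
Wherever $U$ and $K$ are independent, the curve is locally a graph $Y(x)=(y(x),\theta(x))$ in one of them.

For a graph oriented by increasing $x$, with speed $w=|d\gamma/dx|$, we have
\[
E_g(\gamma)=w^{-3}(\partial_x^3Y)^\perp+\text{terms of lower order}.
\]
The projection $\perp$ is an isomorphism from $\ker dx$ to the normal space.
Thus $E_g=0$ is a regular third order system for $Y$.
Its linearization along a solution takes values in the normal bundle and has the form
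\begin{equation}\label{L}
\cL\xi=w^{-3}(\partial_x^3\xi)^\perp+\text{terms of lower order}.
\end{equation}
Suppose that $E_{g+\ep h}(\gamma)=\ep\eta$.
Let $Y_\ep$ be the conformal circle of $g+\ep h$ with the same 2-jet as $\gamma$ at $x_0$.
Then $\xi=\partial_\ep Y_\ep|_{\ep=0}$ is the solution of
\begin{equation}\label{var}
\cL\xi=-\eta,\qquad \xi=\partial_x\xi=\partial_x^2\xi=0\ \text{ at }x_0 .
\end{equation}

\subsection{Changing the equation along a surface}
An invariant perturbation near a curve also affects the surface swept out by its rotated copies.
The next lemma controls the equation along this surface.
Its proof needs $n\ge4$.

\begin{lemma}\label{lem-ric}
Let $S\subset M^*$ be an invariant embedded surface.
Let $Q$ be an invariant symmetric section of $(T^*M\otimes T^*M)|_S$ with compact support, and let $\cU\subset M^*$ be an invariant open neighbourhood of that support.
Then there is an invariant symmetric 2-tensor $h$ with compact support in $\cU$ such that
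\[
E_{g+\ep h}(\gamma)=E_g(\gamma)+\ep\,Q(U)^\perp
\]
for all curves $\gamma$ in $S$ and all small $\ep$.
\end{lemma}
\begin{proof}
Let $r$ be the normal distance in an invariant tubular neighbourhood of $S$, and let $\Pi$ be the orthogonal projection to the normal bundle of $S$.
Consider $h=\frac12r^2q$ for a symmetric 2-tensor $q$.
Along $S$ we have $h=0$, $\nabla h=0$ and $\nabla_c\nabla_dh_{ab}=\Pi_{cd}q_{ab}$.
Hence $g$ and $g+\ep h$ have the same values and Christoffel symbols on $S$, so $U,U',U''$ and $\perp$ are unchanged for curves in $S$.
The Ricci tensor on $S$ changes exactly by $\ep$ times
\begin{align*}
\dot R_{ab}&=\tfrac12\big(\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\nabla^c\nabla_ch_{ab}-\nabla_a\nabla_bh^c{}_c\big)\\
&=\tfrac12\big(\Pi_a{}^cq_{bc}+\Pi_b{}^cq_{ac}-(n-2)q_{ab}-\Pi_{ab}\,q^c{}_c\big).
\end{align*}
For $v,v'$ tangent to $S$ and $\nu$ normal to $S$, this reads
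\begin{equation}\label{ricdot}
\dot R(v,v')=-\tfrac{n-2}2\,q(v,v'),\qquad \dot R(v,\nu)=-\tfrac{n-3}2\,q(v,\nu).
\end{equation}
Along $S$ we put $q(v,v')=2Q(v,v')$ and $q(v,\nu)=\frac{2(n-2)}{n-3}Q(v,\nu)$, with zero normal-normal part.
Then $\dot R(v,\cdot)=-(n-2)Q(v,\cdot)$, which is what \eqref{E} requires.
Finally, we extend $q$ by parallel transport along normal geodesics and multiply it by an invariant cut-off function, equal to $1$ near the support of $Q$ and compactly supported in the intersection of $\cU$ with the tubular neighbourhood.
\end{proof}

\subsection{Families of metrics}\label{families}
Let $\cH$ be a separable Fr\'echet space, continuously included in the space of smooth invariant symmetric 2-tensors.
We call $\cH$ \emph{rich} if its $C^\infty$ closure contains all those with compact support in $M^*$.
The whole space is rich, and smaller rich spaces appear in subsection \ref{orbits}.
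We fix a rich $\cH$ and an invariant metric $g_0$, and let $\cG$ be the open set of metrics in $g_0+\cH$.
It is a Baire space.

\begin{lemma}\label{lem-sard}
Let $Z$ be a manifold of dimension $d$ and let $\cS\subset\cG\times Z$.
Suppose that for each $(g,z)\in\cS$ there is a map $\Psi$ with values in $\R^e$, where $e>d$, such that
\begin{enumerate}[(a)]
\item $\Psi$ is defined and of class $C^1$ near $(g,z)$ in $\{C^4\text{ metrics}\}\times Z$, and vanishes on $\cS$,
\item its differential at $(g,z)$ is onto, even when the variations of the metric are restricted to smooth invariant tensors with compact support in $M^*$.
\end{enumerate}
Then the projection of $\cS$ to $\cG$ is meagre.
\end{lemma}
\begin{proof}
By richness, there is a finite-dimensional subspace $W\subset\cH$ such that the differential is onto on $W\times T_zZ$.
This remains true on an open neighbourhood $\mathcal O$ of $(g,z)$ in $\cG\times Z$.
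Choose a neighbourhood $\mathcal V\times D\subset\mathcal O$ with $\mathcal V$ closed and $D$ compact.
The set $\mathcal A$ of those $g'\in\mathcal V$ for which $\Psi(g',\cdot)$ has a zero in $D$ is closed.
For any $g'$, the zeros of $\Psi$ in $\mathcal O\cap((g'+W)\times Z)$ form a $C^1$ manifold of dimension $\dim W+d-e<\dim W$.
Its projection to $g'+W$ has measure zero, so $\mathcal A$ has empty interior.
Countably many of the neighbourhoods $\mathcal V\times D$ cover $\cS$.
\end{proof}

\section{Conformal circles of generic invariant metrics}\label{Generic}
Two arcs of a conformal circle may have the same projection to $B$ without being congruent.
An invariant perturbation meant for one of them then also acts on the other.
We first exclude this situation for generic metrics and then count the closing conditions.

\subsection{Arcs with a common projection}
An invariant metric is called \emph{separating} if it has the following property:
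whenever two arcs of conformal circles are graphs $(y_1,\theta_1)$ and $(y_2,\theta_2)$ over the same open interval in an adapted chart, and $y_1=y_2$, the difference $\theta_1-\theta_2$ is constant.

\begin{proposition}\label{prop-sep}
The separating metrics form a residual subset of $\cG$.
\end{proposition}
\begin{proof}
If $g$ is not separating, there are a chart, an interval $[x_0,x_1]$ with rational endpoints and two arcs $\gamma_1,\gamma_2$ of conformal circles, graphs over it, such that
\begin{equation}\label{overlap}
y_1=y_2\quad\text{and}\quad\partial_x\theta_1\ne\partial_x\theta_2\quad\text{at every point of }[x_0,x_1].
\end{equation}
It suffices to treat one chart and one interval.
Let $Z$ be the manifold of pairs of 2-jets of graphs at $x_0$, of dimension $d=6(n-1)$.
Let $\cS\subset\cG\times Z$ consist of the data whose solutions exist over $[x_0,x_1]$ and satisfy \eqref{overlap}.

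Fix a point of $\cS$.
Both open arcs lie in the invariant surface $S=\{y=y_1(x),\ x_0<x<x_1\}$, and each meets every orbit in $S$ exactly once.
Their unit tangent vectors extend to invariant fields $U_1,U_2$, which form a frame of $TS$.
Let $\alpha$ be the 1-form along $S$ that vanishes on $U_1$ and on the normal bundle of $S$, with $\alpha(U_2)=1$.
For any compactly supported invariant section $\eta$ of the normal bundle of $S$, apply Lemma \ref{lem-ric} to
$Q=\alpha\otimes\eta^\flat+\eta^\flat\otimes\alpha$.
We obtain $h$ with
\[
E_{g+\ep h}(\gamma_1)=0,\qquad E_{g+\ep h}(\gamma_2)=\ep\eta .
\]
With the initial jets fixed, $\gamma_1$ does not move, while the variation $\xi$ of $\gamma_2$ solves \eqref{var}.

The linear map sending $\eta$ to the $y$-part of $\xi$ is injective.
Indeed, if this part vanishes, then $\xi=\phi K$ for a function $\phi$.
Since $\eta$ is orthogonal to $K$, we get $g(\cL(\phi K),K)=0$.
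By \eqref{L}, this is a homogeneous linear equation of third order for $\phi$, with leading coefficient $w^{-3}|K^\perp|^2>0$.
The initial data vanish, so $\phi=0$ and $\eta=0$.

The first variations of $y_2-y_1$ therefore contain an infinite-dimensional space of functions.
Evaluations of components at points separate the elements of this space, so $d+1$ of them are linearly independent on it.
Applied to $y_2-y_1$, they define a map $\Psi$ as in Lemma \ref{lem-sard}.
\end{proof}

\subsection{Simple segments}
Let $\zeta(s)=\Phi_g^s(\zeta_0)$ be the trajectory of a nonvertical conformal circle $\gamma$.
Its segment over $[0,T]$ is called \emph{simple} if, for all distinct $s,s'\in(0,T)$, the jet $\zeta(s')$ belongs neither to $S^1\cdot\zeta(s)$ nor to $S^1\cdot\overline{\zeta(s)}$.

\begin{lemma}\label{lem-inj}
Let $g$ be separating and the segment simple.
Then there is an open interval $I\subset(0,T)$ on which $\gamma$ is a graph in an adapted chart and such that $S^1\cdot\gamma(I)$ is disjoint from $\gamma([0,T]\setminus I)$.
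\end{lemma}
\begin{proof}
By Lemma \ref{lem-dense}, on some open interval $I_1\subset(0,T)$ the curve is a graph $(y_1,\theta_1)$ over an interval $X$.
The set of those $x\in X$ for which $(x,y_1(x))$ is also the projection of a point of $\gamma([0,T]\setminus I_1)$ is closed in $X$.
If it is not all of $X$, any interval in its complement provides $I$.

Suppose that it is all of $X$.
By Sard's theorem, choose a regular value $x_*\in X$ of $x\circ\gamma$ that is not attained at $0$ or $T$.
The times in $[0,T]\setminus I_1$ at which $\gamma$ projects to $(x_*,y_1(x_*))$ form a compact discrete set $\{s_2,\dots,s_k\}\subset(0,T)$.
Near $s_i$ the curve is a graph $(y_i,\theta_i)$ over a neighbourhood of $x_*$.
By compactness, every $x$ close to $x_*$ satisfies $y_1(x)=y_i(x)$ for some $i\ge2$.
One of the finitely many closed sets $\{y_1=y_i\}$ thus contains an interval arbitrarily close to $x_*$.
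As $g$ is separating, the two graphs over this interval differ by a rotation.
They belong to disjoint time intervals, which contradicts simplicity.
\end{proof}

\begin{lemma}\label{lem-end}
Under the same assumptions, the differential of $(g,T)\mapsto\Phi_g^T(\zeta_0)$ is onto, even when the variations of $g$ are invariant and compactly supported in $M^*$.
\end{lemma}
\begin{proof}
Take $I$ from Lemma \ref{lem-inj}, with $x$ increasing along the curve.
Let $\xi_0$ be any solution of $\cL\xi_0=0$ on $I$, and let $\psi$ be a function equal to $0$ near the beginning of $I$ and to $1$ near its end.
Then $\eta=-\cL(\psi\xi_0)$ is a compactly supported normal field along $\gamma|_I$.
Extend $Q=U^\flat\otimes\eta^\flat+\eta^\flat\otimes U^\flat$ invariantly to $S=S^1\cdot\gamma(I)$, and apply Lemma \ref{lem-ric} with
$\cU=M^*\setminus S^1\cdot\gamma([0,T]\setminus I)$.
The resulting $h$ meets the segment only over a compact part of $I$, and $E_{g+\ep h}(\gamma)=\ep\eta$.

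By \eqref{var}, the first variation of the curve on $I$ is $\psi\xi_0$.
Afterwards it is propagated by the linearized flow of $g$, which is invertible and preserves the generator of the flow.
The 2-jets of all solutions $\xi_0$ at a point fill the tangent space of the hypersurface $\{x=\mathrm{const}\}\subset\cJ$, which is transverse to that generator.
We thus obtain every tangent vector at $\zeta(T)$ modulo the generator, and the generator is obtained by varying $T$.
\end{proof}

\subsection{Closing conditions}
We can now exclude all nonvertical closed conformal circles at once.

\begin{theorem}\label{thm-generic}
Suppose that $n\ge4$ and that every component of the fixed set has dimension at most $\frac{n-2}2$.
Then, for all $g$ in a residual subset of $\cG$, every closed conformal circle of $g$ is an orbit or lies in the fixed set.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-sep}, it suffices to show that the separating metrics with a closed nonvertical conformal circle $\gamma$ form a meagre set.
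Let $\zeta(s)$ be the trajectory of $\gamma$.
There are two cases.

\smallskip
\emph{Case 1: no $\zeta(s')$ belongs to any $S^1\cdot\overline{\zeta(s)}$.}
After a shift of time and a rotation, $\zeta(0)$ lies in one of the countably many submanifolds
\[
\Sigma=\{x=x_0,\ \theta=0,\ dx(U)>0\}\subset\cJ,\qquad x_0\in\mathbb Q,
\]
given by the adapted charts.
They have dimension $3n-4$.
The times $s$ with $\zeta(s)\in S^1\cdot\zeta(0)$ form a closed subgroup of $\R$.
It contains the period of $\gamma$ and is not $\R$, so it equals $T\Z$ with $T>0$.
The segment over $[0,T]$ is simple, and
\begin{equation}\label{close}
\Phi_g^T(\zeta(0))=t\cdot\zeta(0)
\end{equation}
for some $t\in S^1$.
Since $\gamma$ is closed and $\gamma(0)\in M^*$, the element $t$ is a root of unity.

For fixed $\Sigma$ and $t$, put $Z=\Sigma\times(0,\infty)$.
Let $\cS$ be the set of solutions $(g,\zeta(0),T)$ of \eqref{close} with $g$ separating and the segment simple.
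By Lemma \ref{lem-end}, the difference of the two sides of \eqref{close} in local coordinates satisfies the assumptions of Lemma \ref{lem-sard}, with
\[
d=3n-3<3n-2=e.
\]
There are countably many pairs $(\Sigma,t)$, so this case occurs only for a meagre set of metrics.

\smallskip
\emph{Case 2: $\zeta(s')=t\cdot\overline{\zeta(s)}$ for some $s,s'$ and $t$.}
Then $\zeta(s'+\sigma)=t\cdot\overline{\zeta(s-\sigma)}$ for all $\sigma$, so $\zeta(c)=t\cdot\overline{\zeta(c)}$ at the midpoint $c=\frac12(s+s')$.
Hence $t\ne1$ and $t^2$ fixes $\zeta(c)$.
Thus $t^2$ fixes $\gamma$ pointwise, and $t=-1$ because $\gamma$ meets $M^*$.
It follows that $\zeta(c)$ is fixed by the involution $\mathcal R(\zeta)=(-1)\cdot\bar\zeta$.
This involution commutes with $S^1$ and does not depend on the metric.

A triple $(p,U,U')$ is fixed by $\mathcal R$ precisely when $p$ lies in a component $N$ of the fixed set of the action, $U$ is normal to $N$ and $U'$ is tangent to $N$.
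These triples form a submanifold $\Sigma_N\subset\cJ$ of dimension $n-1+\dim N$.
The set of times at which $\zeta$ is fixed by $\mathcal R$ is nonempty, closed and periodic.
It is discrete, as the curve leaves the fixed set in a normal direction.
Let $0$ and $T$ be two consecutive such times, so that
\begin{equation}\label{close2}
\zeta(0)\in\Sigma_{N_1},\qquad \Phi_g^T(\zeta(0))\in\Sigma_{N_2}.
\end{equation}

This segment is simple.
Indeed, let $0<s<s'<T$.
If $\zeta(s')\in S^1\cdot\overline{\zeta(s)}$, then $\mathcal R$ fixes $\zeta(\frac12(s+s'))$, as shown above.
If $\zeta(s')\in S^1\cdot\zeta(s)$, then $\mathcal R$ fixes $\zeta(s'-s)\in S^1\cdot\zeta(0)$.
Both contradict the choice of $T$.

We apply Lemmas \ref{lem-end} and \ref{lem-sard} to the solutions of \eqref{close2} with $g$ separating and the segment simple.
Here $Z=\Sigma_{N_1}\times(0,\infty)$, and $\Psi$ is the end point composed with local defining functions of $\Sigma_{N_2}$.
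We have
\[
d=n+\dim N_1<2n-1-\dim N_2=e
\]
by the assumption on the fixed set.
So this case, too, occurs only for a meagre set of metrics.
\end{proof}

\section{Manifolds without closed conformal circles}\label{Examples}
It remains to deal with the orbits.
They are governed by a 1-form on $B$, whose zeros may well be stable under perturbation.
We therefore construct invariant metrics for which this form has no zeros.

\subsection{Orbits and the current}\label{orbits}
On $M^*$, an invariant metric can be written uniquely as
\[
g=|K|^2\big(\vartheta^2+\pi^*g_B\big),
\]
where $\vartheta$ is a connection form and $g_B$ is a metric on $B$.
Let $d\vartheta=\pi^*\Omega$.
We call the 1-form $j:=\delta\Omega$ on $(B,g_B)$ the \emph{current} of $g$.

\begin{lemma}\label{lem-current}
An orbit in $M^*$ is a conformal circle if and only if it lies over a zero of $j$.
\end{lemma}
\begin{proof}
By conformal invariance we may use the metric $\vartheta^2+\pi^*g_B$.
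Then $K$ is a unit Killing field, its orbits are geodesics and \eqref{E} reduces to $-\frac1{n-2}\Ric(K)^\perp$.
Bochner's formula for Killing fields gives $2\Ric(K,\cdot)=\delta d\vartheta$.
The horizontal part of the invariant form $\delta\pi^*\Omega$ is $\pi^*\delta\Omega$, as one sees by integrating against pull-backs of compactly supported 1-forms, all fibres having length $2\pi$.
\end{proof}

Let $A$ be a 1-form on $B$ whose pull-back, again denoted by $A$, extends smoothly to $M$.
Then
\begin{equation}\label{gA}
g^A:=|K|^2\big((\vartheta+A)^2+\pi^*g_B\big)=g+K^\flat\otimes A+A\otimes K^\flat+|K|^2A\otimes A
\end{equation}
is an invariant metric on all of $M$.
Its current is $j+\delta dA$.

\begin{proposition}\label{prop-main}
Let the action be as in Theorem \ref{thm-generic}, and let $g_0$ be an invariant metric whose current vanishes nowhere.
Suppose that $g_0$ and the action are real-analytic near the fixed set.
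Then every $C^\infty$ neighbourhood of $g_0$ contains an invariant metric all of whose closed conformal circles lie in the fixed set.
If $g_0$ and the action are real-analytic everywhere, this metric can be taken real-analytic.
\end{proposition}
\begin{proof}
As $B$ need not be compact, we must control the perturbation near the fixed set.
For an invariant metric $g$, consider the bivector field
\[
D_g=K\wedge\big(\nabla_K\nabla_KK-g(K,K)\Rho(K)\big)
\]
on $M$.
It is a smooth function of the point and of the 2-jet of $g$ there.
Along an orbit $\gamma\subset M^*$ it equals $g(K,K)^2\,U\wedge E_g(\gamma)$.
By Lemma \ref{lem-current}, $D_{g_0}$ vanishes only where $K$ does.
The \L ojasiewicz inequality \cite{BM} states that, if $a,b$ are analytic and $b$ vanishes wherever $a$ does, then on any compact set $|a|$ dominates a positive multiple of a power of $|b|$.
Applying it near the fixed set, and using compactness elsewhere, we find $c>0$ and an integer $l\ge1$ with
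\[
|D_{g_0}|\ge c\,|K|^{2l}\quad\text{on }M,
\]
where all norms refer to $g_0$.
For $g=g_0+|K|^{2l+2}h$, the 2-jet of $g-g_0$ is bounded pointwise by a constant multiple of $|K|^{2l}\|h\|_{C^2}$.
Hence, if $h$ is invariant and small in $C^2$, no orbit in $M^*$ is a conformal circle of $g$.

Let $\Delta=\nabla^*\nabla$ be the Laplacian of $g_0$ on symmetric 2-tensors, and let $L^2_{\rm inv}$ be the Hilbert space of invariant square integrable ones.
The operator $e^{-\Delta}$ maps $L^2_{\rm inv}$ continuously and injectively to smooth invariant tensors.
Its image contains all invariant eigentensors, so it is $C^\infty$ dense among the invariant tensors.
Therefore
\[
\cH=|K|^{2l+2}e^{-\Delta}L^2_{\rm inv},
\]
with the norm taken from $L^2_{\rm inv}$, is rich.
By Theorem \ref{thm-generic}, there are metrics in $g_0+\cH$, arbitrarily close to $g_0$, whose closed conformal circles are all vertical.
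These metrics prove the first claim.

For the second claim, note that $\|\Delta^ke^{-\Delta}h\|_{L^2}\le k!\,\|h\|_{L^2}$.
By the theorem of Kotake and Narasimhan \cite{KN}, bounds $\|\Delta^ku\|_{L^2}\le C^{k+1}(2k)!$ for all $k$ imply that $u$ is analytic, provided that the coefficients of $\Delta$ are.
So $\cH$ consists of analytic tensors in this case.
\end{proof}

\subsection{Tori}
The simplest examples already cover all dimensions $n\ge4$.

\begin{theorem}\label{thm-torus}
For $n\ge4$, every $C^\infty$ neighbourhood of a flat metric on the $n$-torus contains a real-analytic metric with no closed conformal circle.
\end{theorem}
\begin{proof}
Let $g$ be the flat metric and let a circle subgroup act by translations.
Then $B$ is a flat torus of dimension at least three, and $j=0$.
Choose $\omega\ne0$ such that $e^{i\langle\omega,x\rangle}$ is a function on $B$, and orthonormal parallel 1-forms $e^1,e^2$ orthogonal to $\omega$.
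The form
\[
A=\cos\langle\omega,x\rangle\,e^1+\sin\langle\omega,x\rangle\,e^2
\]
has no zeros and satisfies $\delta dA=|\omega|^2A$.
We apply Proposition \ref{prop-main} to $g^{\ep A}$ for small $\ep\ne0$.
\end{proof}

\subsection{Spheres}\label{spheres}
Write $n=2m+k-1$ with $m\ge2$ and $k\in\{1,2\}$.
The circle acts semi-freely on the unit sphere $S^n\subset\CC^m\times\R^k$ by $t\cdot(z,x)=(tz,x)$.
The fixed set $\{z=0\}$ consists of two poles if $n$ is even and is a circle if $n$ is odd.
In both cases its dimension is at most $\frac{n-2}2$.

For the round metric we have $|K|=\rho$, where $\rho^2=|z|^2=1-|x|^2$.
The quotient $(B,g_B)$ is the Riemannian product
\[
B=\CC P^{m-1}\times H^k .
\]
The first factor carries the Fubini--Study metric induced from the unit sphere $S^{2m-1}$.
The second is the ball $|x|<1$ with the hyperbolic metric $\rho^{-2}(d\rho^2+|dx|^2)$, whose inverse and volume density are
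\begin{equation}\label{klein}
g^{ij}=\rho^2(\delta_{ij}-x_ix_j),\qquad \sqrt{\det(g_{ij})}=\rho^{-k-1}.
\end{equation}
The form $\Omega$ is a multiple of the K\"ahler form of the first factor, so $j=0$.

Choose nonzero real numbers $c_1,\dots,c_m$ with sum zero, and put
\[
F=\sum c_i|z_i|^2,\qquad f=F/|z|^2 .
\]
Since $F$ is a harmonic quadratic polynomial, $f$ is an eigenfunction on $\CC P^{m-1}$ with eigenvalue $\lambda=4m$.
Its critical values are the $c_i$, so $f$ and $df$ have no common zero.
By the K\"ahler identities, $d^cf=-df\circ J$ is coclosed and satisfies $\Delta d^cf=\lambda\,d^cf$.
It is orthogonal to $df$ and has the same length.
On $H^k$ we put
\[
\alpha=\rho^2dx_1,\qquad b=\rho^4(1+\beta x_1^2),\qquad\text{where}\quad
\beta=\begin{cases}0,&m+k=5,\\ 10,&m+k\ne5.\end{cases}
\]
Now let
\begin{equation}\label{A}
A=f\alpha+b\,d^cf .
\end{equation}
The projection $\CC^m\setminus\{0\}\to\CC P^{m-1}$ is holomorphic, so the pull-back of $A$ to the sphere is the restriction of the polynomial form
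\[
F\,dx_1+(1+\beta x_1^2)\big(|z|^2d^cF-F\,d^c|z|^2\big).
\]

\begin{lemma}\label{lem-sphere}
The form $\delta dA$ has no zeros on $B$.
\end{lemma}
\begin{proof}
Using $\delta d=\Delta-d\delta$ on the product, we obtain
\begin{equation}\label{three}
\delta dA=f\,(\lambda\alpha+\delta d\alpha)-(\delta\alpha)\,df+(\lambda b+\Delta b)\,d^cf .
\end{equation}
The three terms are mutually orthogonal.

We first show that $\lambda\alpha+\delta d\alpha$ has no zeros.
This is clear for $k=1$, where $d\alpha=0$.
For $k=2$, the form $d\alpha$ is $2x_2\rho^3$ times the area form.
By \eqref{klein},
\begin{align*}
\langle\lambda\alpha+\delta d\alpha,dx_1\rangle
&=\lambda\rho^4(1-x_1^2)+\rho^3\,\partial_{x_2}(2x_2\rho^3)\\
&=\rho^4\big((\lambda+2)\rho^2+(\lambda-6)x_2^2\big),
\end{align*}
which is positive because $\lambda\ge8$.
So \eqref{three} is nonzero wherever $f\ne0$.

Where $f=0$ we have $df\ne0$, and it suffices to show that $\delta\alpha$ and $\lambda b+\Delta b$ have no common zero.
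By \eqref{klein}, $\alpha^\sharp=\rho^4(e_1-x_1x)$ and $\operatorname{grad}\rho^4=-4\rho^6x$.
Taking divergences gives
\[
\delta\alpha=4x_1\rho^4,\qquad \Delta\rho^4=4(k-5)\rho^4+20\rho^6 .
\]
Thus $\delta\alpha$ vanishes only for $x_1=0$.
There $\Delta(\rho^4x_1^2)=-2\rho^4|dx_1|^2=-2\rho^6$, and so
\[
\lambda b+\Delta b=\rho^4\big(4(m+k-5)+(20-2\beta)\rho^2\big).
\]
This is nonzero by the choice of $\beta$.
\end{proof}

\begin{theorem}\label{thm-sphere}
Let $n\ge4$.
Every $C^\infty$ neighbourhood of the round metric on $S^n$ contains a real-analytic metric which has no closed conformal circle if $n$ is even, and exactly one if $n$ is odd.
\end{theorem}
\begin{proof}
Let $g$ be the round metric and $A$ the form \eqref{A}.
The metrics $g^{\ep A}$ are analytic and tend to $g$ as $\ep\to0$.
For $\ep\ne0$, their current $\ep\,\delta dA$ has no zeros.
Proposition \ref{prop-main} gives nearby analytic invariant metrics whose closed conformal circles all lie in the fixed set.
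For even $n$ this set is finite.
For odd $n$ it is a circle $\gamma$.
The normal field $E(\gamma)$ is invariant under the action, hence zero, so $\gamma$ is the only closed conformal circle.
\end{proof}

\subsection{General semi-free actions}
On other manifolds we replace the explicit formula by Gromov's convex integration theorem, see \cite[section~2.4]{Gro} and \cite{Spr}.
A \emph{principal subspace} in the bundle of 2-jets of sections of a vector bundle $V$ is an affine subspace of a fibre parallel to $\xi\otimes\xi\otimes V$, for a covector $\xi\ne0$.
An open set of 2-jets is \emph{ample} if each component of its intersection with each principal subspace has that whole subspace as convex hull.
The theorem states that if an open ample set admits a continuous section, which near a closed subset of the base is the 2-jet of a smooth section $A_0$ of $V$, then it contains the 2-jet of a smooth section equal to $A_0$ near that subset.

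\begin{theorem}\label{thm-action}
Let $S^1$ act semi-freely, with finitely many fixed points or none, on a closed connected manifold $M$ of dimension $n\ge4$.
\begin{enumerate}[(a)]
\item If $n$ is even, $M$ has an invariant metric with no closed conformal circle.
\item If $n$ is odd, so that the action is free, such a metric exists if and only if $\chi(M/S^1)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If the action is free and $\chi(B)\ne0$, the current of any invariant metric has a zero.
By Lemma \ref{lem-current}, the condition in (b) is necessary.

For the existence, we first find an invariant metric $g$, analytic near the fixed set, and a nowhere vanishing 1-form $j_1$ on $B$ that equals the current $j$ of $g$ outside a compact set.
If the action is free, then $B$ is closed and $\chi(B)=0$, by assumption or because $\dim B$ is odd.
So any $g$ will do.

Otherwise $n=2m$, and near each fixed point the action is equivalent to the scalar action on $\CC^m$.
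The number of fixed points is even, because an involution of a closed manifold of positive dimension cannot have an odd finite number of fixed points \cite{CF}.
Take one of the metrics $g^{\ep A}$, $\ep\ne0$, on $S^n$ from subsection \ref{spheres}.
By a partition of unity, choose $g$ on $M$ so that half of the fixed points have neighbourhoods equivariantly isometric to a cap around its north pole, and the other half to a cap around its south pole.
Removing smaller caps leaves a compact connected manifold $B_0\subset B$ of odd dimension, and $j$ has no zeros near $\partial B_0$ or outside $B_0$.

The only obstruction to extending $j$ from a neighbourhood of $\partial B_0$ over $B_0$ without zeros is the total index of a generic extension.
By the Poincar\'e--Hopf formula with boundary \cite{Mor}, this is $\chi(B_0)=\frac12\chi(\partial B_0)$ minus a sum of terms, each determined by the form near one boundary component.
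The obstruction is thus a sum of contributions of the individual caps.
A northern and a southern cap cancel, since the extension exists on the sphere.
Hence $j_1$ exists.

Now consider the open condition $j+\delta dA\ne0$ on the 2-jet of a 1-form $A$ on $B$.
Adding $\xi\otimes\xi\otimes v$ to the jet changes $\delta dA$ by $\langle\xi,v\rangle\xi-|\xi|^2v$.
These changes fill $\xi^\perp$, which has dimension $n-2\ge2$.
So the condition removes from each principal subspace at most an affine subspace of codimension at least two, and it is ample.
The same formula shows that $\delta d$ is a surjective bundle map on 2-jets.
A right inverse applied to $j_1-j$ gives a section satisfying the condition and vanishing outside a compact set.
Gromov's theorem yields a compactly supported $A$ such that $j+\delta dA$ has no zeros.
Proposition \ref{prop-main}, applied to $g^A$, completes the proof.
\end{proof}

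\begin{remarks}
(1) The theorem applies to $S^2\times S^2$, to every compact connected Lie group of dimension at least four, and to $N\times S^1$ for every closed connected $N$ of odd dimension at least three.

(2) We do not know whether the last closed conformal circle on an odd sphere can be removed, or whether every closed manifold of dimension at least four has a metric with none.
\end{remarks}

\section{Dimension three}\label{Three}
For $n=3$ the second coefficient in \eqref{ricdot} vanishes, and the proof of Lemma \ref{lem-ric} breaks down.
This is also the dimension in which the equation is variational.
We use the variational principle to produce closed conformal circles, with no symmetry assumption on the perturbed metric.

\subsection{Total torsion}
For a closed regular curve $\gamma$ in an oriented three-manifold, let $\tau_g(\gamma)\in\R/2\pi\Z$ be the holonomy angle of its normal bundle.
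It is conformally invariant.
With a suitable sign convention, its derivative along a variation field $\xi$ is
\begin{equation}\label{tau}
d\tau_g(\xi)=\int_\gamma\det\big(U,E_g(\gamma),\xi\big)\,ds .
\end{equation}
This is the variational principle of \cite{Mar,KMS}.
To verify it, recall that the derivative of the holonomy is the integral of the curvature of the bundle $U^\perp$.
By the Gauss equation and the vanishing of the Weyl tensor, that curvature, evaluated on $(U,\xi)$, is $\det(U,\Rho(U),\xi)+\det(U,U',\nabla_U\xi)$.
Integration by parts gives \eqref{tau}, up to the sign convention.

\subsection{Metrics near constant curvature}
On the sphere, the family of round circles is not compact.
We treat all of them uniformly by means of M\"obius transformations.

\begin{theorem}\label{thm-three}
Let $g_0$ be a metric of constant curvature on a closed three-manifold.
Then every metric $g$ sufficiently close to $g_0$ in $C^5$ has a closed conformal circle.
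\end{theorem}
\begin{proof}
After scaling and passing to a finite cover, the manifold is the unit sphere, a flat torus or an oriented hyperbolic manifold, with curvature $\kappa=1,0$ or $-1$.
Curves near a closed geodesic $\gamma_0$ are graphs $\gamma_\xi$ of normal fields $\xi$.
We identify their normal spaces with those of $\gamma_0$ by parallel transport, projection and orthonormalization.
Then $(\hat g,\xi)\mapsto E_{\hat g}(\gamma_\xi)$ is a $C^1$ map from an open subset of $C^4\times C^3$ to $C^0$.
Its derivative in $\xi$ at $(g_0,0)$ is the skew-adjoint operator
\begin{equation}\label{jac}
\xi\mapsto\xi'''+\kappa\,\xi' .
\end{equation}

Let $\kappa=-1$.
The kernel of \eqref{jac} consists of the parallel normal fields.
Some closed geodesic has nontrivial normal holonomy, since a lattice in $SL(2,\CC)$ is Zariski dense over $\R$ and so cannot have only real traces.
For this geodesic \eqref{jac} is invertible, and the implicit function theorem applies.

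\smallskip
\emph{Reduction for $\kappa=0,1$.}
Let $\gamma_0$ be a simple closed geodesic and $\cU$ a small closed tubular neighbourhood.
In a parallel normal frame, the kernel $V$ of \eqref{jac} is $\R^2$ on the torus and $\R^2\otimes\langle1,\cos s,\sin s\rangle$ on the sphere.
For every $\hat g$ close to $g_0$ in $C^4(\cU)$, the implicit function theorem gives a unique small $\xi$, orthogonal to $V$ in $L^2$, with $E_{\hat g}(\gamma_\xi)\in V$.
Denote this curve by $\gamma[\hat g]$.
It depends on $\hat g$ in a $C^1$ way.
So does the real number $\mathcal F(\hat g)$ close to $0$ that represents $\tau_{\hat g}(\gamma[\hat g])$.

For a conformal transformation $\varphi$ of $g_0$, write $\varphi^*g_0=|d\varphi|^2g_0$ and put $g_\varphi=|d\varphi|^{-2}\varphi^*g$.
On the torus, let $\cP$ be the group of translations.
On the sphere, let $\cP$ be the set of orientation preserving M\"obius transformations for which $|d\varphi|$ is constant along $\gamma_0$.
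Put $\ep=\|g-g_0\|_{C^5}$.
We claim that $\cP$ is a manifold and that, for small $\ep$ and a constant $C$ independent of $g$ and $\varphi\in\cP$, the following hold.
\begin{enumerate}[(i)]
\item $\|g_\varphi-g_0\|_{C^5(\cU)}\le C\ep$.
\item For each $v\in V$ there is a path $\varphi_t$ in $\cP$, with $\varphi_0=\varphi$, such that the conformal Killing field $X=\partial_t(\varphi^{-1}\varphi_t)|_{t=0}$ has normal part $v$ along $\gamma_0$ and $\|X\|\le C\|v\|$.
\item The function $\varphi\mapsto\mathcal F(g_\varphi)$ has a critical point on $\cP$.
\end{enumerate}

Granting this, let $\varphi$ be a critical point and $v_0=E_{g_\varphi}(\gamma[g_\varphi])\in V$.
Apply (ii) to the field $v\in V$ obtained by rotating $v_0$ through a right angle.
By conformal invariance,
\[
\mathcal F(g_{\varphi_t})=\tau_{g_\varphi}\big(\varphi^{-1}\varphi_t(\gamma[g_{\varphi_t}])\big)\pmod{2\pi}.
\]
The derivative of $g_{\varphi_t}$ at $t=0$ is $(\operatorname{Lie}_X-\frac23\operatorname{div}X)(g_\varphi-g_0)$.
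By (i) and (ii), it is $O(\ep)\|v_0\|$ in $C^4(\cU)$.
Also, $\gamma[g_\varphi]$ is $O(\ep)$ close to $\gamma_0$.
So the curves on the right have a variation field with normal part $v+O(\ep)\|v_0\|$.
By \eqref{tau}, the derivative of $\mathcal F(g_{\varphi_t})$ at $t=0$ is $(1+O(\ep))\|v_0\|_{L^2}^2$.
It vanishes, so $v_0=0$ for small $\ep$, and $\varphi(\gamma[g_\varphi])$ is a closed conformal circle of $g$.

\smallskip
\emph{Proof of the claims.}
They are clear on the torus, where $\cP$ is compact.
On the sphere, let $SO_0(4,1)$ act on the rays through $e_0+p$, where $p\in S^3\subset\langle e_1,\dots,e_4\rangle$, and let $\gamma_0$ lie in $\langle e_1,e_2\rangle$.
Up to sign, $|d\varphi|^{-1}$ at $p$ is the Minkowski product of $e_0+p$ with $w=\varphi^{-1}e_0$.
Thus $\varphi\in\cP$ if and only if $w\in\langle e_0,e_3,e_4\rangle$.
So $\cP$ is the preimage of a hyperbolic plane under the proper submersion $\varphi\mapsto w$ to hyperbolic four-space.
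In particular, it is a manifold, and $X$ arises from a path in $\cP$ precisely when $Xw\in\langle e_0,e_3,e_4\rangle$.

Each $v\in V$ is the normal part of a unique generator $X_0\in\langle e_0,e_1,e_2\rangle\wedge\langle e_3,e_4\rangle$.
For $i=1,2$, the boost generator $B_i$ interchanging $e_0$ and $e_i$ is tangent to $\gamma_0$, and $B_iw=w_0e_i$.
We put
\[
X=X_0-w_0^{-1}\big((X_0w)_1B_1+(X_0w)_2B_2\big).
\]
The Euclidean norm of $w$ is at most $\sqrt2\,w_0$, so (ii) follows.

Every $\varphi\in\cP$ is a boost along a unit vector $q\in\langle e_3,e_4\rangle$ followed by a rotation $R$.
In stereographic coordinates $y$ centred at $q$, with the appropriate sign of $q$, the boost is $y\mapsto ry$ with $0<r\le1$.
In these coordinates $\cU$ is a bounded neighbourhood of a unit circle.
Write $g_0=\mu^2|dy|^2$ and $R^*g=\mu^2G_{ij}\,dy^idy^j$.
Then
\begin{equation}\label{scale}
g_\varphi=\mu(y)^2\,G_{ij}(ry)\,dy^idy^j,
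\end{equation}
which proves (i).

As $\varphi$ leaves the compact subsets of $\cP$, we have $r\to0$.
By \eqref{scale}, $g_\varphi$ then differs by $O(r)$ in $C^4(\cU)$ from $\hat g=\mu^2G_{ij}(0)\,dy^idy^j$.
The images of round circles under the linear map $G(0)^{-1/2}$ are closed conformal circles of $\hat g$, with trivial normal holonomy.
The round circles near $\gamma_0$ form a six-parameter family of normal graphs with tangent space $V$.
Since $G(0)$ is $O(\ep)$ close to the identity, the implicit function theorem shows that one of their images is the graph of a small field orthogonal to $V$.
By uniqueness this curve is $\gamma[\hat g]$, so $\mathcal F(\hat g)=0$.
As $\mathcal F$ is Lipschitz near $g_0$, we get $\mathcal F(g_\varphi)=O(r)$.
The function in (iii) thus tends to zero at infinity on $\cP$, and it attains a maximum or a minimum.
\end{proof}

\begin{remark}
We do not know whether every closed Riemannian three-manifold has a closed conformal circle.
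\end{remark}

\end{document}
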